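\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Larger Linear and Optimal Additive $2$-AONTs\\ over Prime Power Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a $(t,s,v)$-all-or-nothing transform (AONT), $s$ inputs from an alphabet of size $v$ are mapped bijectively to $s$ outputs so that no $s-t$ outputs reveal anything about any $t$ inputs. For $t=2$ and $v=q=p^r$, Wang, Cui and Ji constructed linear AONTs with $s=q$ when $q$ is prime, and with $s=\Phi(q)=q-q/p$ in general. We construct linear AONTs with $s=\lfloor (q+\Phi(q)+1)/2\rfloor$ for every prime power $q$. We then consider additive, that is, $\F_p$-linear AONTs. We show that they satisfy $s\le q$, and we use Andr\'e planes to attain $s=q$ for the square of every prime, for all powers of every prime $p\equiv5\pmod 8$, and for infinitely many powers of every prime $p\equiv 1\pmod 4$. In particular, a $(2,9,9)$-AONT exists, although a linear one does not. For every odd $q$ we reach $s=q-\sum_{i=1}^{r-2}(p^i-1)$.
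\end{abstract}

\section{Introduction}

Rivest \cite{Rivest} introduced all-or-nothing transforms as a way of slowing down exhaustive key search on block ciphers. Stinson \cite{Stinson} gave an unconditionally secure version, which protects one input at a time, and D'Arco, Nasr Esfahani and Stinson \cite{DES} extended it to sets of $t$ inputs. Their notion is the following.

\begin{definition}
Let $X$ be a set of size $v$ and let $1\le t\le s$. A bijection $\phi:X^s\to X^s$, sending the inputs $(x_1,\dots,x_s)$ to the outputs $(y_1,\dots,y_s)$, is a \emph{$(t,s,v)$-AONT} if it has the following property: when any $s-t$ outputs are fixed and the other $t$ outputs vary, any $t$ inputs take each of their $v^t$ possible values exactly once.
\end{definition}

The basic problem is to find the largest $s$ for given $t$ and $v$. Nasr Esfahani, Goldberg and Stinson \cite{EGS} studied it for $t=2$, and Wang, Cui and Ji \cite{WCJ} answered three of their questions. Later work has dealt mainly with variants of the definition \cite{ESasym,ESrect}.

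Throughout, $q=p^r$ with $p$ prime, the alphabet is $\F_q$, and $\Phi(q)=q-q/p$. An AONT is \emph{linear} if it is $\F_q$-linear. As is customary for codes, we call it \emph{additive} if it is $\F_p$-linear. The two notions agree when $q$ is prime. An additive bijection can be written, with column vectors, as $x=My$, where $M$ is an $s\times s$ matrix over the ring $\mathcal R$ of $\F_p$-linear maps $\F_q\to\F_q$. If all outputs other than $y_j,y_{j'}$ are fixed, then $(x_i,x_{i'})$ is a constant plus the image of $(y_j,y_{j'})$ under a $2\times2$ submatrix of $M$. Hence the criterion of \cite[Lemma 1]{DES} for linear AONTs carries over.

\begin{lemma}\label{criterion}
An $s\times s$ matrix over $\mathcal R$ defines an additive $(2,s,q)$-AONT if and only if it is invertible and all of its $2\times 2$ submatrices are invertible.
\end{lemma}

Let $M(q)$ and $M^+(q)$ be the largest $s$ for which there is a linear, respectively an additive, $(2,s,q)$-AONT. Thus $M(q)\le M^+(q)$. The known results are as follows.

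\begin{theorem}[\cite{EGS}]\label{known}
Every $(2,s,v)$-AONT has $s\le v+1$. For every prime power $q$ we have $M(q)\le q$, and a linear $(2,s,q)$-AONT exists for all $s$ with $2\le s\le M(q)$. If $q-1$ is a Mersenne prime, then $M(q)\ge q-1$. Moreover, $M(4)=4$, $M(8)=7$ and $M(9)=8$.
\end{theorem}

\begin{theorem}[\cite{WCJ}]\label{wcj}
$M(p)=p$ for every prime $p$, and $M(q)\ge\Phi(q)$ for every prime power $q$.
\end{theorem}

As far as we know, Theorem~\ref{wcj} is the best general existence result so far, even if nonlinear AONTs are allowed, and $4$ is the only nonprime $q$ for which a $(2,q,q)$-AONT was known. Our contributions are the following.

\begin{itemize}
\item We prove that $M(q)\ge\lfloor (q+\Phi(q)+1)/2\rfloor$ for every prime power $q$. This contains both parts of Theorem~\ref{wcj} and at least halves the gap between $\Phi(q)$ and the upper bound $q$.

\item We prove that $M^+(q)\le q$ for every $q$, and that an additive $(2,s,q)$-AONT exists for all $s$ with $2\le s\le q$ in each of these cases:
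\begin{itemize}
\item[(a)] $r\le2$;
\item[(b)] $p\equiv5\pmod 8$;
\item[(c)] $p\equiv1\pmod4$ and $r$ has no prime factor less than $(p-1)/2$.
\end{itemize}
Open Problem 3 of \cite{EGS} asks for a linear $(2,q,q)$-AONT with $q>4$ not prime. Its additive version therefore has a positive answer in every odd characteristic.

\item For every odd $q$ we prove that $M^+(q)\ge q-\sum_{i=1}^{r-2}(p^i-1)$. The gap to the upper bound is less than $q/(p(p-1))$, compared with $q/p$ in Theorem~\ref{wcj}.
\end{itemize}

Table~\ref{table} compares the old and the new bounds for small $q$.

\begin{table}[t]
\centering
\caption{Values of $s$ attained by $(2,s,q)$-AONTs. Bold entries exceed all earlier constructions known to us.}
\label{table}
\medskip
\begin{tabular}{l|cccccccc}\hline
$q$ & 9 & 16 & 25 & 27 & 49 & 64 & 81 & 125\\ \hline
linear, Theorem~\ref{wcj} & 6 & 8 & 20 & 18 & 42 & 32 & 54 & 100\\
linear, Theorem~\ref{linear} & 8 & \textbf{12} & \textbf{23} & \textbf{23} & \textbf{46} & \textbf{48} & \textbf{68} & \textbf{113}\\
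additive, Theorems~\ref{odd}, \ref{main} & \textbf{9} & -- & \textbf{25} & \textbf{25} & \textbf{49} & -- & \textbf{71} & \textbf{125}\\ \hline
\end{tabular}
\end{table}

Section~\ref{sec2} attaches a matrix of Cauchy type to a spread set, shows how to extract an AONT from it, and proves the linear bound. Section~\ref{sec3} gives the additive upper bound and applies the same method to the spread sets of Andr\'e planes. Section~\ref{sec4} lists what remains open.

\section{Linear AONT}\label{sec2}

The tools of Section~\ref{cauchy} are developed over $\mathcal R$, since they are needed in that form later. In Section~\ref{linsec} we specialize them to $\F_q$. For a matrix $C$, we write $C[Z]$ for the principal submatrix with index set $Z$. Unless another field is named, the rank of a matrix over $\mathcal R$ is its rank as an $\F_p$-linear map.

\subsection{Cauchy matrices from spread sets}\label{cauchy}

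In this subsection $q>2$, so the elements of $\F_q$ have sum zero. A \emph{spread set} is a family $(A_a)_{a\in\F_q}$ of elements of $\mathcal R$ such that $A_0=0$ and $A_a-A_b$ is invertible whenever $a\ne b$. Spread sets coordinatize translation planes \cite{Andre,BB}.

\begin{construction}\label{consC}
Given a spread set, define a matrix $C$ over $\mathcal R$, with rows and columns indexed by $\F_q\cup\{\infty\}$, as follows. Its diagonal is zero, and for distinct $a,b\in\F_q$,
\[
C(a,b)=(A_a-A_b)^{-1},\qquad C(a,\infty)=I,\qquad C(\infty,b)=-I.
\]
\end{construction}

\begin{lemma}\label{twobytwo}
Every $2\times2$ submatrix of $C$ is invertible.
\end{lemma}

\begin{proof}
The off-diagonal entries of $C$ are invertible. So a submatrix containing a zero is, after reordering, triangular with invertible diagonal entries.

Otherwise the row indices $a,a'$ and the column indices $b,b'$ are all distinct, and we may assume $a,b\ne\infty$. Let $(u,u')$ be in the kernel, and put $w=C(a,b)u$ and $w'=C(a',b)u$. It suffices to show that $w=0$, for then $u=0$ and $u'=0$. If $b'\neq\infty$, the first row gives $u'=-(A_a-A_{b'})w$. Since $u=(A_a-A_b)w$, we then have
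\begin{equation}\label{sum}
u+u'=(A_{b'}-A_b)w.
\end{equation}
There are three cases.
\begin{enumerate}
\item If $a'=\infty$, the second row says that $u+u'=0$, so $w=0$ by \eqref{sum}.
\item If $b'=\infty$, the two rows say that $w=-u'=w'$.
\item If $a',b'\ne\infty$, then \eqref{sum} also holds with $w'$ in place of $w$, so $w=w'$.
\end{enumerate}
In the last two cases $(A_a-A_b)w=u=(A_{a'}-A_b)w$, and again $w=0$.
\end{proof}

\begin{lemma}\label{core}
$\rank C=\rank C[\F_q^*]$.
\end{lemma}

\begin{proof}
Let $x\in\F_q^*$ and $a\in\F_q$. The map $b\mapsto A_bx$ permutes $\F_q$, and $b\mapsto C(a,b)x$ is a bijection from $\F_q\setminus\{a\}$ to $\F_q^*$. Hence $\sum_bA_b=0$ and $\sum_bC(a,b)=0$, where all sums are over $b\in\F_q$. For $b\ne a$ we also have
\[
C(a,b)A_b=C(a,b)A_a-I,\qquad A_bC(a,b)=A_aC(a,b)-I.
\]
Consequently
\[
\sum_b C(a,b)=0,\qquad \sum_b C(a,b)A_b=\sum_bA_bC(a,b)=C(a,\infty).
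\]
These identities hold for $a=\infty$ too. As $A_0=0$, the columns $0$ and $\infty$ are right $\mathcal R$-linear combinations of the columns indexed by $\F_q^*$. As $C(b,a)=-C(a,b)$, the rows $0$ and $\infty$ are left $\mathcal R$-linear combinations of the rows indexed by $\F_q^*$.
\end{proof}

In particular, $C$ is singular. The next lemma shows that every two indices outside a largest invertible principal submatrix can be traded for one more row and column. The $p\times p$ matrices of \cite{WCJ} are, up to scaling and transposition, its case $m=1$.

\begin{lemma}\label{border}
Let $Z\subseteq\F_q\cup\{\infty\}$ be nonempty, and suppose that $C[Z]$ is invertible and $\rank C=r|Z|$. Then there is an additive $(2,s,q)$-AONT with
\[
s=\left\lfloor\frac{q+1+|Z|}{2}\right\rfloor .
\]
It is linear if all the maps $A_a$ are $\F_q$-linear.
\end{lemma}

\begin{proof}
Put $m=s-|Z|$, and choose $2m$ distinct indices $a_1,\dots,a_m$, $b_1,\dots,b_m$ outside $Z$. Let $M_0$ be the submatrix of $C$ with rows $Z\cup\{a_1,\dots,a_m\}$ and columns $Z\cup\{b_1,\dots,b_m\}$. It has the same rank as $C[Z]$, so the Schur complement of $C[Z]$ in $M_0$ is zero.

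Obtain $M$ from $M_0$ by replacing the entries in the positions $(a_i,b_i)$ by zero. The Schur complement of $C[Z]$ in $M$ is diagonal, with invertible diagonal entries $-C(a_i,b_i)$. Therefore $M$ is invertible.

Each row and each column of $M$ contains exactly one zero, and all other entries are invertible. So a $2\times2$ submatrix of $M$ containing a zero is invertible. Any other $2\times2$ submatrix is a submatrix of $C$. Now apply Lemmas~\ref{twobytwo} and~\ref{criterion}.
\end{proof}

\subsection{Existence results for all prime powers}\label{linsec}

For $\Omega\subseteq\F_q^*$, let $P_\Omega$ be the matrix over $\F_q$, indexed by $\Omega$, with entries
\[
P(a,a)=0,\qquad P(a,b)=\frac{a}{a-b}\quad(a\ne b).
\]
It acts on functions $v:\Omega\to\F_q$. Wang, Cui and Ji \cite{WCJ} introduced $P_{\F_q^*}$ and found its rank. We need a version of their computation for unions of cosets of a subgroup. For a single coset, the complex analogue goes back to Calogero and Perelomov \cite{CP}.

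Let $g$ divide $q-1$, let $\Omega$ be a union of cosets of the subgroup $H\le\F_q^*$ of order $g$, and put $\Omega^g=\{a^g:a\in\Omega\}$. By Fourier inversion on each coset, every $v:\Omega\to\F_q$ has a unique expansion in terms of functions $v_j:\Omega^g\to\F_q$, namely
\begin{equation}\label{fourier}
v(a)=\sum_{j=0}^{g-1}a^{-j}v_j(a^g),\qquad v_j(c)=\frac1g\sum_{a^g=c}a^jv(a).
\end{equation}
Below, $(g-1)/2$ is read in $\F_p$. Note that it is an integer if $p=2$.

\begin{lemma}\label{cosets}
For $0\le j<g$,
\[
(P_\Omega v)_j=\Big(gP_{\Omega^g}+\Big(\frac{g-1}2-j\Big)I\Big)v_j .
\]
\end{lemma}

\begin{proof}
By linearity we may take $v(b)=b^{-j}w(b^g)$. Fix $a\in\Omega$, and write $c=a^g$ and $t=b/a$. Then
\[
(P_\Omega v)(a)=a^{-j}\sum_{b\in\Omega\setminus\{a\}}\frac{t^{-j}}{1-t}\,w(b^g).
\]
On a coset $b^g=c'\ne c$ we have $1/(1-t)=P(c,c')\sum_{i=0}^{g-1}t^i$, so this coset contributes $gP(c,c')w(c')$ to the sum. The coset of $a$ contributes $S_jw(c)$, where $S_j=\sum_{t\in H\setminus\{1\}}t^{-j}/(1-t)$. Pairing $t$ with $t^{-1}$ gives $S_0=(g-1)/2$; if $g$ is even, the unpaired element $-1$ contributes $1/2$. Finally, $S_j-S_{j-1}=\sum_{t\in H\setminus\{1\}}t^{-j}=-1$ for $0<j<g$.
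\end{proof}

Taking $g=q-1$, we recover the rank found in \cite{WCJ}.

\begin{corollary}\label{spectrum}
For $q>2$, the matrix $P_{\F_q^*}$ is similar to the diagonal matrix with entries $-1,-2,\dots,-(q-1)$, reduced modulo $p$. Its rank over $\F_q$ is $\Phi(q)$.
\end{corollary}

\begin{theorem}\label{linear}
For every prime power $q$,
\[
M(q)\ge\left\lfloor\frac{q+\Phi(q)+1}{2}\right\rfloor .
\]
\end{theorem}

\begin{proof}
For $q=2$, use the $2\times2$ identity matrix. For $q>2$, let $A_a$ be multiplication by $a$. Then $C$ is a skew-symmetric matrix over $\F_q$, and $C[\F_q^*]$ becomes $P_{\F_q^*}$ when each row $a$ is multiplied by $a$. By Lemma~\ref{core} and Corollary~\ref{spectrum}, $C$ has rank $\Phi(q)$ over $\F_q$. Let $Z$ index a basis of its row space. By skew-symmetry, $Z$ also indexes a basis of its column space, so $C[Z]$ is invertible. Apply Lemma~\ref{border}.
\end{proof}

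\begin{remark}
The bound is exact when $q$ is prime and when $q=9$. No better choice of rows, columns and zeros in this matrix $C$ is possible. Indeed, an $s\times s$ submatrix already has zeros in at least $2s-q-1$ rows, so at most $q+1-s$ further entries can be made zero. The resulting rank over $\F_q$ is at most $\Phi(q)+q+1-s$. To go further we change the spread set.
\end{remark}

\section{Additive AONT}\label{sec3}

We first show that additive AONTs obey the same upper bound as linear ones. We then decompose the matrix $C[\F_q^*]$ of an Andr\'e spread set into matrices of order less than $p$, and deduce the existence results.

\subsection{An upper bound}

\begin{theorem}\label{upper}
$M^+(q)\le q$ for every prime power $q$.
\end{theorem}

\begin{proof}
For $q=2$ this is part of Theorem~\ref{known}. Let $q>2$, and suppose that $M$ defines an additive $(2,s,q)$-AONT with $s\ge q+1$. Let $B$ be the set of vectors in $\F_q^s$ with at most one nonzero coordinate. Two members of $B$ differ in at most two coordinates. By Lemma~\ref{criterion}, for $i\ne i'$ the map
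\[
B\to\F_q^2,\qquad z\mapsto\big((Mz)_i,(Mz)_{i'}\big)
\]
is therefore injective. Since $|B|=1+s(q-1)\ge q^2$, it is bijective.

The kernels of the $s$ entries $M(i,1)$ meet pairwise in $\{0\}$. As $s>q-1$, we can choose $i$ such that $M(i,1)$ is invertible. Let $B_1=\{z\in B:(Mz)_i=1\}$ and $y=\sum_{z\in B_1}z$. Then $|B_1|=q$, and for each $i'\ne i$ the values $(Mz)_{i'}$ with $z\in B_1$ run through $\F_q$. Hence $My=0$. But exactly one member of $B_1$ has a nonzero first coordinate, so $y\ne0$. This contradicts the invertibility of $M$.
\end{proof}

\subsection{The Cauchy matrix of an Andr\'e spread set}

In this subsection $p$ is odd and $r\ge2$. Put $n=(q-1)/(p-1)$, so that $n\equiv1\pmod p$. Let $N(a)=a^n$ be the norm from $\F_q$ to $\F_p$, and let $\sigma(x)=x^p$. The following spread sets are due to Andr\'e \cite{Andre}.

\begin{construction}\label{andre}
Partition $\F_p^*$ into at least two nonempty \emph{classes}. Give each class $U$ an integer label $\lambda(U)$, so that the labels of any two different classes differ by an integer coprime to $r$. Write $\lambda(c)=\lambda(U)$ for $c\in U$. Define
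\[
A_0=0,\qquad A_ax=a\,\sigma^{\lambda(N(a))}(x)\quad(a\in\F_q^*).
\]
Let $C$ be the matrix of Construction~\ref{consC}, and let $L$ be the matrix indexed by $\F_q^*$ with $L(a,b)=A_aC(a,b)$.
\end{construction}

This is a spread set: if $A_ax=A_bx$ with $a,b,x\neq0$, then taking norms gives $N(a)=N(b)$, and hence $a=b$. Corresponding submatrices of $L$ and $C[\F_q^*]$ have the same rank, and $\rank C=\rank L$ by Lemma~\ref{core}.

The matrix $L$ acts on functions $v:\F_q^*\to\F_q$. We expand these by \eqref{fourier} with $g=n$. Thus $v$ is described by the restrictions $v_j|_U$, where $0\le j<n$ and $U$ is a class. We call $v_j|_U$ the \emph{component} $(U,j)$.

For $d$ coprime to $r$ and $0\le i<r$, put
\[
e(d,i)=\sum_{l=1}^{i}p^{\,ld\bmod r},
\]
where residues are taken in $\{0,\dots,r-1\}$. The exponents are distinct and nonzero, so $e(d,i)$ is a multiple of $p$ lying between $e(d,0)=0$ and $e(d,r-1)=n-1$. For a class $U$, put
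\[
E_U=\{e(\lambda(W)-\lambda(U),i):\ W\ne U\text{ a class},\ 0\le i<r\}.
\]

\begin{lemma}\label{decomp}
After an automorphism of $\F_q$ is applied to each component, $L$ becomes the direct sum of the following matrices over $\F_p$, acting on vectors with entries in $\F_q$:
\begin{enumerate}
\item two copies of $P_{\F_p^*}$;
\item $r-2$ copies of $P_{U\cup W}$ for each unordered pair of distinct classes $U,W$;
\item $P_U-jI$ for each class $U$ and each $j\in\{0,\dots,n-1\}\setminus E_U$.
\end{enumerate}
A summand of the third kind acts on the single component $(U,j)$, to which no automorphism is applied.
\end{lemma}

\begin{proof}
Fix $a\in\F_q^*$ with $N(a)=c\in U$. For $b\ne a$ we have $L(a,b)=(I-T)^{-1}$, where $T=A_bA_a^{-1}$. We split $(Lv)(a)=\sum_bL(a,b)v(b)$ according to $c'=N(b)$.

If $c'\in U$, then $T$ is multiplication by $b/a$, so $L(a,b)=P(a,b)$. By Lemma~\ref{cosets} and $n\equiv1\pmod p$, these terms together contribute
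\[
\sum_{j=0}^{n-1} a^{-j}\big((P_U-jI)\,v_j|_U\big)(c).
\]

If $c'\notin U$, put $d=\lambda(c')-\lambda(c)$ and $\tau=\sigma^d$. Then $\tau$ has order $r$ and $Tx=b\,\tau(x/a)$. By induction,
\[
T^ix=\frac{b\,\tau(b)\cdots\tau^{i-1}(b)}{\tau(a)\tau^2(a)\cdots\tau^i(a)}\,\tau^i(x).
\]
Thus $T^r=(c'/c)I$, and $T^ix=a^{-e(d,i)}\tau^i\big(b^{e(-d,i)}x\big)$ for $0\le i<r$. In particular, $(I-T)^{-1}=P(c,c')\sum_{i=0}^{r-1}T^i$. By \eqref{fourier}, the terms with $N(b)=c'$ contribute
\[
P(c,c')\sum_{i=0}^{r-1}a^{-e(d,i)}\,\sigma^{id}\big(v_{e(-d,i)}(c')\big).
\]
Collecting the coefficients of $a^{-j}$, we obtain
\begin{equation}\label{action}
\begin{split}
(Lv)_j(c)={}&\big((P_U-jI)\,v_j|_U\big)(c)\\
&+\sum_{c'\notin U}\ \sum_{i:\,e(d,i)=j}P(c,c')\,\sigma^{id}\big(v_{e(-d,i)}(c')\big),
\end{split}
\end{equation}
where $d=\lambda(c')-\lambda(c)$ depends on $c'$. For $j\notin E_U$ the double sum is empty.

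The base $p$ digits of $e(d,i)$ determine the set $S=\{d,2d,\dots,id\}\subseteq\ZZ_r$, and hence determine $i$. We claim that for $1\le i\le r-2$ they also determine $d$ modulo $r$. Suppose that $S=\{d',2d',\dots,id'\}$. After multiplying by $d^{-1}$ we may assume $d=1$. Then $d'\in\{1,\dots,i\}$, and $x-d'\in S\cup\{0\}$ for every $x\in S$. If $d'\ge2$, the choice $x=d'-1$ gives $-1\in\{0,\dots,i\}$ in $\ZZ_r$, which is false. This proves the claim.

The labels are distinct modulo $r$. So the components $(U,j)$ with $j\in E_U$ fall into the following disjoint groups, each with its own value of $i$:
\begin{itemize}
\item all the components $(U,0)$, with $i=0$;
\item all the components $(U,n-1)$, with $i=r-1$;
\item for each pair $\{U,W\}$ and each $1\le i\le r-2$, the two components $(U,e(d,i))$ and $(W,e(-d,i))$, where $d=\lambda(W)-\lambda(U)$.
\end{itemize}
By \eqref{action}, $L$ acts separately on each group and on each remaining component.

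Fix a group, and let $\Omega$ be the union of its classes. For each of its components $(U,j)$ and each $c\in U$, put $w(c)=\sigma^{i\lambda(c)}(v_j(c))$. Apply $\sigma^{i\lambda(c)}$ to \eqref{action}. Since $p$ divides $j$ and $P(c,c')\in\F_p$, we get
\[
\sigma^{i\lambda(c)}\big((Lv)_j(c)\big)=\sum_{c'\in\Omega}P(c,c')w(c').
\]
Thus $L$ acts on this group as $P_\Omega$.
\end{proof}

By Corollary~\ref{spectrum}, $P_{\F_p^*}$ has characteristic polynomial $X^{p-1}-1$. So the summands of the first kind are always invertible, and so are those of the second kind if there are only two classes.

\subsection{Existence results for all odd prime powers}

\begin{theorem}\label{odd}
Let $q=p^r$ with $p$ odd and $r\ge2$, and put $\delta=\sum_{i=1}^{r-2}(p^i-1)$. Then there is an additive $(2,q-\delta,q)$-AONT. In particular, there is an additive $(2,p^2,p^2)$-AONT.
\end{theorem}

\begin{proof}
In Construction~\ref{andre}, take the classes $U=\{1\}$ and $W=\F_p^*\setminus\{1\}$, with labels $0$ and $1$. Then $P_U=(0)$.

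We first show that $P_W$ is nilpotent. The derivative of the characteristic polynomial $X^{p-1}-1$ of $P_{\F_p^*}$ is the sum of the characteristic polynomials of the $p-1$ matrices $P_{\F_p^*\setminus\{c\}}$. These matrices are similar to one another, because $P(ca,cb)=P(a,b)$. Hence $P_W$ has characteristic polynomial $X^{p-2}$.

Deleting a row and a column lowers the rank by at most two, so the kernel of $P_W$ is spanned by a single vector $z\in\F_p^W$. Since the matrix $\big(c^{-1}P(c,c')\big)$ is skew-symmetric, the vector $\big(c^{-1}z(c)\big)_{c\in W}$ lies in the left kernel of $P_W$.

Let $J_U$ and $J_W$ be the sets of multiples of $p$ in $\{0,\dots,n-1\}$ that lie outside $E_U$ and $E_W$, respectively. As $|E_U|=|E_W|=r$, both have size
\[
\frac{n-1}{p}+1-r=\delta .
\]
By Lemma~\ref{decomp}, the singular summands of $L$ are exactly those on the components $(U,j)$ with $j\in J_U$ and $(W,j)$ with $j\in J_W$. Therefore $\rank L=r(q-1-2\delta)$, and the following two statements hold.
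\begin{enumerate}
\item[(K)] Every $v\in\ker L$ has the form
\[
v(a)=\begin{cases}\sum_{j\in J_U}\alpha_ja^{-j}&\text{if }N(a)=1,\\[2pt]
z(N(a))\sum_{j\in J_W}\beta_ja^{-j}&\text{if }N(a)\in W,\end{cases}
\]
with $\alpha_j,\beta_j\in\F_q$.
\item[(I)] Every $u$ in the image of $L$ satisfies $u_j(1)=0$ for $j\in J_U$, and
\[
\sum_{c\in W}c^{-1}z(c)u_j(c)=0\quad\text{for }j\in J_W.
\]
\end{enumerate}

Choose $a_0$ with $N(a_0)\in W$ and $z(N(a_0))\ne0$, and choose $\gamma\in\F_q^*$ of order $n$. Put
\[
D=\{\gamma^l,\ a_0\gamma^l:\ 0\le l<\delta\},\qquad Z=\F_q^*\setminus D.
\]
Then $|Z|=q-1-2\delta$. For $J\in\{J_U,J_W\}$, the matrices $(\gamma^{jl})$ and $(\gamma^{-jl})$, with $j\in J$ and $0\le l<\delta$, are invertible Vandermonde matrices.

We show that $L[Z]$ is invertible. Suppose that $v$ vanishes on $D$ and that $u=Lv$ vanishes on $Z$. By (I) and \eqref{fourier},
\[
\sum_{l=0}^{\delta-1}\gamma^{jl}u(\gamma^l)=0\quad(j\in J_U),\qquad
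\sum_{l=0}^{\delta-1}\gamma^{jl}u(a_0\gamma^l)=0\quad(j\in J_W).
\]
Hence $u=0$, and $v$ has the form (K). Since $v$ vanishes on $D$,
\[
\sum_{j\in J_U}\alpha_j\gamma^{-jl}=0,\qquad \sum_{j\in J_W}\beta_ja_0^{-j}\gamma^{-jl}=0\qquad(0\le l<\delta).
\]
So all $\alpha_j$ and $\beta_j$ are zero, and $v=0$.

Thus $C[Z]$ is invertible and $\rank C=r|Z|$. Lemma~\ref{border} gives an additive AONT with $s=(q+1+|Z|)/2=q-\delta$.
\end{proof}

For $r=2$ the spread set just used is that of the Hall plane.

\begin{example}
Let $q=9$. Put $A_ax=ax$ if $a^4=1$, and $A_ax=ax^3$ otherwise. Index the rows and columns of $M$ by $\F_9$, let the diagonal be zero, and put
\[
M(a,0)=I\quad(a\ne0),\qquad M(a,b)=(A_a-A_b)^{-1}\quad(b\ne0,\ a\ne b).
\]
This is the matrix of Lemma~\ref{border} for $Z=\F_9^*$, $a_1=0$ and $b_1=\infty$, with the column $\infty$ renamed $0$. It defines a $(2,9,9)$-AONT. Hence $M^+(9)=9$, whereas $M(9)=8$.
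\end{example}

\subsection{Optimal additive AONTs}

Call a nonempty set $U\subseteq\F_p^*$ \emph{good} if $P_U$ has no eigenvalue in $\F_p$. If all classes are good, then all summands of the third kind in Lemma~\ref{decomp} are invertible, whatever $r$ is. We give two partitions into good sets.

\begin{lemma}\label{twoclasses}
If $p\equiv5\pmod8$, then $\F_p^*$ can be partitioned into two good sets.
\end{lemma}

\begin{proof}
Put $g=(p-1)/4$, and choose $\iota\in\F_p$ with $\iota^2=-1$. Let
\[
U=\{c\in\F_p^*:c^g\in\{1,\iota\}\},\qquad W=\{c\in\F_p^*:c^g\in\{-1,-\iota\}\}.
\]
Both $P_{U^g}$ and $P_{W^g}$ have characteristic polynomial
\[
X^2+\frac{\iota}{(1-\iota)^2}=X^2-\frac12 .
\]
It has no root in $\F_p$, because $2$ is a nonsquare. By Lemma~\ref{cosets}, every eigenvalue of $P_U$ or $P_W$ has the form $g\theta+k$, where $\theta^2=1/2$ and $k\in\F_p$. No such element lies in $\F_p$.
\end{proof}

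\begin{lemma}\label{pairs}
If $p\equiv1\pmod4$, then $\F_p^*$ can be partitioned into $(p-1)/2$ good sets so that $P_{U\cup W}$ is invertible for any two distinct parts $U$ and $W$.
\end{lemma}

\begin{proof}
Fix a nonsquare $\nu\in\F_p$, and take the pairs $\{u,\nu u\}$, where $u$ runs through the nonzero squares. The characteristic polynomial of $P_{\{u,\nu u\}}$ is $X^2+\nu/(1-\nu)^2$. Since $-\nu$ is a nonsquare, each pair is good.

Consider the union of two pairs, $(x_1,x_2,x_3,x_4)=(u,\nu u,u',\nu u')$. Up to row scaling, its matrix is the alternating matrix with off-diagonal entries $1/(x_i-x_j)$. Put
\begin{align*}
\alpha&=(x_1-x_2)(x_3-x_4)=uu'(1-\nu)^2,\\
\beta&=(x_1-x_3)(x_2-x_4)=\nu(u-u')^2.
\end{align*}
Then $(x_1-x_4)(x_2-x_3)=\beta-\alpha$, so the Pfaffian is
\[
\frac1\alpha-\frac1\beta+\frac1{\beta-\alpha}=\frac{\alpha^2-\alpha\beta+\beta^2}{\alpha\beta(\beta-\alpha)} .
\]
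If it were zero, we would have $\alpha^3=-\beta^3$. But $\alpha^3$ is a square and $-\beta^3$ is not.
\end{proof}

\begin{theorem}\label{main}
Let $q=p^r$, and assume one of the following:
\begin{enumerate}
\item[\rm(a)] $r\le2$;
\item[\rm(b)] $p\equiv5\pmod8$;
\item[\rm(c)] $p\equiv1\pmod4$ and $r$ has no prime factor less than $(p-1)/2$.
\end{enumerate}
Then an additive $(2,s,q)$-AONT exists if and only if $2\le s\le q$. In particular, $M^+(q)=q$.
\end{theorem}

\begin{proof}
Necessity is Theorem~\ref{upper}. If $q$ is prime or $q=4$, existence follows from Theorems~\ref{known} and~\ref{wcj}. So let $p$ be odd and $r\ge2$.

In each case we can choose the classes so that $L$ is invertible. In case (a), use the classes in the proof of Theorem~\ref{odd}, where now $\delta=0$. In case (b), use the classes of Lemma~\ref{twoclasses} with labels $0,1$. In case (c), use the classes of Lemma~\ref{pairs} with labels $0,1,\dots,(p-3)/2$, whose nonzero differences are coprime to $r$. In the last two cases every summand in Lemma~\ref{decomp} is invertible.

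Thus $C[\F_q^*]$ is invertible, and it defines an AONT with $s=q-1$. Lemmas~\ref{core} and~\ref{border}, with $Z=\F_q^*$, give $s=q$. Theorems~\ref{known} and~\ref{wcj} give all $s$ with $2\le s\le\Phi(q)$.

It remains to treat $s=q-1-k$ with $1\le k\le q/p-1$. Fix a class $U$, and let $G$ be the principal submatrix of $L^{-1}$ indexed by $\{a:N(a)\in U\}$. Each summand in Lemma~\ref{decomp} involves at most one of the components $(U,j)$. The inverse of the summand has entries in $\F_p$, and these commute with the automorphisms of $\F_q$. Hence $G$ acts separately on each component $(U,j)$ by a matrix over $\F_p$, and this matrix is invertible if $j\notin E_U$.

It follows that $G$ is $\F_q$-linear. Its rank over $\F_q$ is at least the number of $j\in\{0,\dots,n-1\}$ not divisible by $p$, which is $q/p-1$. So $G$ has an invertible $k\times k$ submatrix. By Jacobi's theorem on complementary minors, applied over $\F_p$, the matrix $L$ has an invertible $s\times s$ submatrix over $\mathcal R$. By Lemmas~\ref{twobytwo} and~\ref{criterion}, the corresponding submatrix of $C$ defines an additive $(2,s,q)$-AONT.
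\end{proof}

The inverse of a $(t,s,v)$-AONT is an $(s-t,s,v)$-AONT \cite[Section 2.4]{WCJ}. This gives the following.

\begin{corollary}
If $q>2$ satisfies one of the conditions of Theorem~\ref{main}, then an additive $(s-2,s,q)$-AONT exists for all $s$ with $3\le s\le q$.
\end{corollary}

\section{Conclusions}\label{sec4}

We have raised the general lower bound on $M(q)$ from $\Phi(q)$ to $\lfloor(q+\Phi(q)+1)/2\rfloor$. We have also extended the existence of $(2,q,q)$-AONTs from the primes to all squares of primes and to two further families of prime powers. For these $q$, the existence problem for additive $(2,s,q)$-AONTs is completely solved.

Three questions are not settled here. First, we do not determine $M(q)$ for nonprime $q>9$, and Open Problem 3 of \cite{EGS} remains open in its original $\F_q$-linear form. Second, we do not know whether $M^+(q)=q$ for every prime power; the smallest open case is $q=8$. By the proof of Theorem~\ref{main}, a single partition of $\F_p^*$ into two good sets settles all powers of the odd prime $p$, so it would be useful to know whether every large prime admits one. Third, for the $q$ of Theorem~\ref{main}, the largest $s$ for an arbitrary $(2,s,q)$-AONT is either $q$ or $q+1$. Deciding between these is part of Open Problem 7 of \cite{EGS}, and Theorem~\ref{upper} shows that an example with $s=q+1$ cannot be additive.

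\end{document}
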